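\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Nv}{N_{\rm v}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Generic well-posedness and exact order of accuracy of Density Matrix Embedding Theory at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

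\begin{abstract}
Canc\`es, Faulstich, Kirsch, Letournel and Levitt proved that Density Matrix Embedding Theory (DMET) is well-posed and exact to first order at weak coupling, under four non-degeneracy assumptions. We show that (i) these assumptions hold for every connected hopping matrix and almost every on-site potential, whenever there are at least three fragments and none has more sites than there are electrons or holes; (ii) given the first three assumptions, the fourth is necessary for first-order exactness; and (iii) with at least two electrons and two holes, the DMET density is generically wrong at second order. We also construct a six-site model, satisfying the first three assumptions, in which an arbitrarily weak interaction destroys the physical solution.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The state space of a system of interacting electrons grows exponentially with its size. Quantum embedding methods get around this by cutting the system into fragments, solving a small many-body problem for each, and tying the results together through a self-consistency condition. Density matrix embedding theory (DMET), due to Knizia and Chan \cite{KC12,KC13}, is a prominent example. Each fragment is completed by a bath read off from a global Slater determinant. The determinant is then adjusted until its one-body density matrix agrees, on every fragment, with that of the corresponding small problem. This matching can be delicate in practice \cite{Wu,FKC}.

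The perturbative theory of DMET is due to Canc\`es, Faulstich, Kirsch, Letournel and Levitt \cite{CFKLL}. They proved that for a small coupling parameter $\alpha$, the DMET equations have a unique solution near the non-interacting ground state, and that this solution is analytic and exact to first order. Their result rests on four assumptions (A1)--(A4) on the one-body Hamiltonian. The last one asks that a certain response operator, in general not symmetric, be invertible. It is derived from the others in \cite{CFKLL} only for one-site fragments. The simulations reported there indicate that it can fail for larger fragments, and that DMET is not exact at second order. Later work has generalized the bath construction \cite{Negre,Ayral}, but to our knowledge the result of \cite{CFKLL} has not been strengthened.

As noted in \cite{CFKLL}, (A4) resembles the Hohenberg--Kohn theorem. On lattices that theorem can fail \cite{PvL}, and Marques, D'Amico and Pittalis \cite{MDP} recently proved, by a strong-potential limit, that it holds for almost every potential when the hopping amplitudes have a common sign. We also use strong potentials. In our case the baths degenerate in the limit, and we need a strengthening of (A4) that survives the addition of one site at a time.

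Section~\ref{sec:formalism} recalls the formalism, and Section~\ref{sec:main} contains our results:
\begin{enumerate}
\item in Theorem~\ref{thm:generic}, we remove (A1)--(A4) for any fixed connected hopping matrix and almost every on-site potential. For $L\ge3$ sites, this covers all fragment sizes and fillings for which the four assumptions can hold;
\item in Theorem~\ref{thm:necessary}, we show that under (A1)--(A3), first-order exactness for all interactions requires (A4). In Theorem~\ref{thm:none}, we show that without (A4) even existence can fail;
\item in Theorem~\ref{thm:second}, we prove that the error is generically of order exactly $\alpha^2$.
\end{enumerate}
The counterexample is described in Section~\ref{sec:model}. Section~\ref{sec:reduced} reduces DMET to a single equation and studies its second-order term. Section~\ref{sec:rigid} sets up the induction on the number of sites. The proofs are gathered in Section~\ref{sec:proofs}.

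\section{The DMET formalism}\label{sec:formalism}

We use the setting of \cite{CFKLL}. Its standing restriction $L_x<N$ will not be needed.

\subsection{The many-body problem and the fragments}

Consider $N$ fermions on $L$ sites, with $1\le N<L$, and set $\Nv:=L-N$. The one-particle space is $\cH=\R^L$, with canonical basis $(e_k)$. The Hamiltonian on the real Fock space is
\[
\widehat H_\alpha=\sum_{k,l}h_{kl}\,\widehat a_k^\dagger\widehat a_l+\alpha\widehat V,\qquad
\widehat V=\frac12\sum_{k,l,m,n}V_{klmn}\,\widehat a_k^\dagger\widehat a_l^\dagger\widehat a_n\widehat a_m .
\]
Here $h$ is real symmetric, and the \emph{interaction} $V$ is a real tensor with $V_{klmn}=V_{mlkn}=V_{knml}=V_{lknm}$. Let $\cD$ be the manifold of orthogonal projectors of rank $N$. For $D\in\cD$, the Hartree--Fock energy $\mathcal E^{\rm HF}_\alpha(D)$ is the expectation of $\widehat H_\alpha$ in the Slater determinant with density matrix $D$.

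The sites are partitioned into $N_f$ fragments $\mathcal I_x$ of sizes $L_x$. Let $X_x:=\Span(e_k,\,k\in\mathcal I_x)$, with orthogonal projector $\Pi_x$. For a matrix $M$ we put $M_x:=\Pi_xM\Pi_x$ and $\Bd M:=\sum_xM_x$. The space of symmetric block-diagonal matrices is denoted by $\cB$, and its traceless part by $\cY$. Matrices carry the Frobenius inner product. For subspaces $E,F\subset\cH$, we write $E\otimes F:=\Span(fg^T,\,f\in E,\,g\in F)$, and $\Sym(E)$ for the symmetric elements of $E\otimes E$.

\subsection{The high-level problem}

Let $D\in\cD$ satisfy $\dim DX_x=\dim(1-D)X_x=L_x$ for all $x$. The $x$-th impurity space is $W_{x,D}:=DX_x\oplus(1-D)X_x$. Let $\Psi^{\rm core}_{x,D}$ be the Slater determinant filling $\Ran D\cap W_{x,D}^\perp$. The $x$-th impurity problem is to minimize the expectation of $\widehat H_\alpha-\mu\sum_{k\in\mathcal I_x}\widehat a_k^\dagger\widehat a_k$ over the normalized states $\Psi\wedge\Psi^{\rm core}_{x,D}$ with $\Psi\in{\rm Fock}(W_{x,D})$. When it is unique, the one-body density matrix of the optimal $\Psi$ is denoted by $P^x(\alpha,D,\mu)$. The high-level map is
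\[
F^{\rm HL}_\alpha(D):=\sum_x\Pi_xP^x(\alpha,D,\mu)\Pi_x,
\]
where $\mu$ is adjusted so that the trace equals $N$.

\subsection{The low-level problem and the DMET problem}

The low-level map is
\[
F^{\rm LL}_\alpha(P):=\operatorname{argmin}\{\mathcal E^{\rm HF}_\alpha(D):\ D\in\cD,\ \Bd D=P\}.
\]
A \emph{DMET solution} is a pair $(D,P)$ with $D=F^{\rm LL}_\alpha(P)$ and $P=F^{\rm HL}_\alpha(D)$.

\section{Main results}\label{sec:main}

Let $\varepsilon_1\le\dots\le\varepsilon_L$ be the eigenvalues of $h$. The assumptions of \cite{CFKLL} are the following.
\begin{description}
\item[(A1)] $\varepsilon_N<\varepsilon_{N+1}$.
\end{description}
When defining the DMET maps, we always subtract a constant from $h$ so that $\varepsilon_N<0<\varepsilon_{N+1}$. Let $D_0$ be the spectral projector on the $N$ lowest eigenvalues, and $P_0:=\Bd D_0$.
\begin{description}
\item[(A2)] $\dim D_0X_x=\dim(1-D_0)X_x=L_x$ for all $x$.
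\item[(A3)] $\Bd:T_{D_0}\cD\to\cY$ is onto. Equivalently \cite[Lemma 10]{CFKLL}, the only elements of $\cB$ commuting with $D_0$ are the multiples of the identity.
\item[(A4)] The operator $R:\cY\to\cY$ is invertible, where $P_0+RY+O(\|Y\|^2)$ is the value at $D_0$ of the non-interacting high-level map built from $h+Y$.
\end{description}
For small $\alpha$, let $D^{\rm exact}_\alpha$ and $D^{\rm HF}_\alpha$ be the exact and Hartree--Fock $N$-particle ground-state density matrices, and $P^{\rm exact}_\alpha:=\Bd D^{\rm exact}_\alpha$.

We say that DMET is \emph{regular} for $(h,V)$ if, for all small $\alpha$, it has exactly one solution $(D^{\rm DMET}_\alpha,P^{\rm DMET}_\alpha)$ with $D^{\rm DMET}_\alpha$ in a fixed neighborhood of $D_0$, this solution is real-analytic in $\alpha$, and
\[
D^{\rm DMET}_\alpha=D^{\rm exact}_\alpha+O(\alpha^2).
\]
Theorems 4 and 5 of \cite{CFKLL} state that (A1)--(A4) imply regularity for every $V$.

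The \emph{graph} of a symmetric matrix $t$ joins two sites $k\ne l$ when $t_{kl}\neq0$. A property is \emph{generic} if it holds outside the zero set of a nonzero polynomial, hence on an open dense set of full measure.

\begin{theorem}[DMET is regular for generic potentials]\label{thm:generic}
Let $t$ be any real symmetric matrix with connected graph, and suppose that
\begin{equation}\label{eq:sizes}
N_f\ge3,\qquad\max_xL_x\le\min(N,L-N).
\end{equation}
For generic $v\in\R^L$, the matrix $h=t+\diag(v)$ satisfies (A1)--(A4), and DMET is regular for $(h,V)$ for every interaction $V$.
\end{theorem}

The hopping amplitudes may have any signs, and the fragments need not be connected. The conclusion holds almost surely for the Anderson model with absolutely continuous disorder on any finite connected graph. By Fubini's theorem, it also holds for almost every tight-binding Hamiltonian on such a graph.

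\begin{remark}[The range is optimal]\label{rem:range}
Let $L\ge3$. If one of the hypotheses of Theorem~\ref{thm:generic} is violated, no $v$ satisfies (A1)--(A4). Indeed, (A2) forces the bound on $L_x$. If the graph is disconnected, the projector on a component contradicts (A3). Finally, suppose that $X_x\oplus X_y$ is $D_0$-invariant for some $x\neq y$, as happens when $N_f=2$. If $f\in X_x$ is an eigenvector of $\Pi_xD_0\Pi_x$, then $\Span(f,D_0f)$ is invariant under $D_0$ and all the fragment projectors. This again contradicts (A3).
\end{remark}

One would like to replace ``generic'' by ``every'', at least under (A1)--(A3). The next two theorems rule this out.

\begin{theorem}[(A4) is necessary]\label{thm:necessary}
Let $h$ satisfy (A1)--(A3) but not (A4). For generic $V$, there are $c,\alpha_0>0$ such that for $|\alpha|<\alpha_0$, every DMET solution $(D,P)$ satisfies
\[
\|D-D^{\rm exact}_\alpha\|\ge\|P-P^{\rm exact}_\alpha\|\ge c|\alpha|.
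\]
Hence, under (A1)--(A3), DMET is regular for every $V$ if and only if (A4) holds.
\end{theorem}

\begin{theorem}[The physical solution can disappear]\label{thm:none}
Let $L=6$ and $N=4$, with fragments of sizes $2,1,1,1,1$. There are a matrix $h$ satisfying (A1)--(A3), an interaction $V$, and a neighborhood $\omega$ of $P_0$ such that for all small $\alpha\ne0$, no DMET solution has $P\in\omega$.
\end{theorem}

Since $D^{\rm DMET}_\alpha$ is a projector, it cannot be expected to match $D^{\rm exact}_\alpha$ at second order. This obstruction says nothing about the fragment blocks, which are what DMET aims to compute. They are inexact as well, already on the diagonal.

\begin{theorem}[DMET is not exact at second order]\label{thm:second}
Let $2\le N\le L-2$. Assume (A1)--(A4), and that no eigenvector of $h$ has a zero entry. In the setting of Theorem~\ref{thm:generic}, both hold for generic $v$. Then for generic $V$,
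\[
\lim_{\alpha\to0}\ \alpha^{-2}\max_k\big|[P^{\rm DMET}_\alpha-P^{\rm exact}_\alpha]_{kk}\big|\in(0,\infty).
\]
\end{theorem}

With two fragments, the conclusion of Theorem~\ref{thm:generic} itself fails.

\begin{proposition}[Two fragments]\label{prop:two}
Let $t$ have a connected graph, $N_f=2$ and $L_1=L_2=N\ge3$. For generic $v$, and then generic $V$, there is no DMET solution for small $\alpha\ne0$.
\end{proposition}

As in \cite{CFKLL}, the admissible range of $\alpha$ depends on the system, and no uniformity in $L$ is claimed. We also do not classify the behavior of DMET at the matrices $h$ that violate (A3).

\section{A six-site model}\label{sec:model}

We now define the matrix of Theorem~\ref{thm:none}. The fragments are $\mathcal I_1=\{1,2\}$ and the single sites $k=3,\dots,6$, which we label by $k$. Put
\[
f_1=\tfrac12(e_3+e_4+e_5+e_6),\qquad f_2=\tfrac12(e_3+e_4-e_5-e_6),
\]
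and consider the orthonormal basis
\begin{gather*}
o_1=\frac{2e_1+f_1}{\sqrt5},\quad o_2=\frac{e_2+2f_2}{\sqrt5},\quad o_3=\frac{e_3-e_4}{\sqrt2},\quad o_4=\frac{e_5-e_6}{\sqrt2},\\
u_1=\frac{e_1-2f_1}{\sqrt5},\quad u_2=\frac{2e_2-f_2}{\sqrt5}.
\end{gather*}
In this basis, let
\begin{equation}\label{eq:model}
h_\sigma:=\begin{pmatrix}-16&1\\1&-1\end{pmatrix}\oplus\begin{pmatrix}-1&0\\0&-1\end{pmatrix}\oplus\begin{pmatrix}1&1\\1&16+\sigma\end{pmatrix},\qquad h:=h_0 .
\end{equation}
Then (A1) holds, with $D_0=\sum_io_io_i^T$. The diagonal blocks of $D_0$ are $\diag(\frac45,\frac15)$ and four times $\frac34$, so (A2) holds.

Suppose that $Y\in\cB$ commutes with $D_0$. Its restriction to $X_1^\perp$ is diagonal and commutes with the compression of $D_0$ to $X_1^\perp$, whose off-diagonal entries all equal $-\frac14$ or $-\frac3{20}$. This restriction is therefore a constant. After subtracting that constant, $Y$ is supported on $X_1$, and it vanishes by (A2). Thus (A3) holds.

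\section{The reduced equation and its second-order term}\label{sec:reduced}

Under (A1), set $\cH^-:=\Ran D_0$, $\cH^+:=\Ker D_0$ and $\cT:=\cH^+\otimes\cH^-$. Define
\[
AQ:=hQ-Qh\quad(Q\in\cT),\qquad s(Y):=(1-D_0)YD_0,\qquad p_x:=s(\Pi_x).
\]
The operator $A$ is positive definite on $\cT$, and $\sum_xp_x=0$. Assumption (A3) says that $s$ is injective on $\cY$.

Under (A2), let $\cH_x^-:=D_0X_x$ and $\cH_x^+:=(1-D_0)X_x$. The map $\iota_x:=s|_{X_x\otimes X_x}$ is injective, with range $\cH^+_x\otimes\cH^-_x$. The inverse of the compression of $A$ to this range, extended by zero, is
\begin{equation}\label{eq:G}
G_x:=\iota_x(\iota_x^*A\iota_x)^{-1}\iota_x^* .
\end{equation}
If $L_x=1$, the range is $\R p_x$, and we write $G_xp_x=g_xp_x$ with $g_x>0$. We define $\cR:\cY\times\R\to\cB$ by
\begin{equation}\label{eq:R}
\langle Z,\cR(Y,\mu)\rangle=2\sum_x\big\langle s(Z_x),G_x\big(s(Y)+\mu p_x\big)\big\rangle\qquad(Z\in\cB).
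\end{equation}
Since $s(I)=0$, we may also insert any $Y\in\cB$ in this formula.

\subsection{The correlation term}

Let $(\phi_n)$ be an orthonormal eigenbasis of $h$. In this subsection $i,j\le N<a,b$. Put $w(f,g;f',g'):=\langle f\wedge g,\widehat V(f'\wedge g')\rangle$, and let $w^{+-}\in\bigwedge^2\cH^+\otimes\bigwedge^2\cH^-$ be the restriction of $w$ to $(\cH^+)^2\times(\cH^-)^2$. Let $\tau$ be the four-linear form with components
\[
\tau_{abij}=\tau(\phi_a,\phi_b;\phi_i,\phi_j):=\frac{w(\phi_a,\phi_b;\phi_i,\phi_j)}{\varepsilon_a+\varepsilon_b-\varepsilon_i-\varepsilon_j},
\]
all other components being zero. For symmetric matrices $B,B'$, define the interaction $V[B,B']_{klmn}:=B_{km}B'_{ln}+B'_{km}B_{ln}$. The first part of the next lemma is a form of second-order M{\o}ller--Plesset theory \cite{MP}.

\begin{lemma}[Correlation term]\label{lem:mp2}
Assume (A1).
\begin{enumerate}
\item Locally uniformly in $(h,V)$, we have $D^{\rm exact}_\alpha-D^{\rm HF}_\alpha=\alpha^2\gamma(V)+O(\alpha^3)$. For $Z$ symmetric and $K:=A^{-1}s(Z)$,
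\begin{align}
\langle Z,\gamma(V)\rangle=\sum_{a,b,i,j}\tau_{abij}\Big[&\tfrac12\tau(Z\phi_a,\phi_b;\phi_i,\phi_j)-\tfrac12\tau(\phi_a,\phi_b;Z\phi_i,\phi_j)\nonumber\\
&+w(\phi_a,\phi_b;K\phi_i,\phi_j)-w(K^T\phi_a,\phi_b;\phi_i,\phi_j)\Big].\label{eq:gamma}
\end{align}
\item As $V$ varies, $w^{+-}$ takes every value in $\bigwedge^2\cH^+\otimes\bigwedge^2\cH^-$.
\item Let $u,u'\in\cH^+$, $o,o'\in\cH^-$ and $B':=u'o'^T+o'u'^T$. Along the lines $V+rV[uu^T,B']$ and $V+rV[oo^T,B']$, $r\in\R$, the form $w^{+-}$ is constant and $\langle Z,\gamma\rangle$ is affine. The respective slopes are
\[
2\tau(u,u';K^Tu,o')\qquad\text{and}\qquad-2\tau(Ko,u';o,o').
\]
\end{enumerate}
\end{lemma}

Under (A2), we apply this lemma to the compression of $h$ and the restriction of $w$ to $W_{x,D_0}$. This defines $\tau^x$ and $\gamma^x(V)$, which we extend by zero on $W_{x,D_0}^\perp$. We set
\[
\Gamma(V):=\sum_x\Pi_x\gamma^x(V)\Pi_x\in\cB .
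\]

\subsection{The reduced equation}

As is customary in DMET \cite{KC12,Wu}, we use a correlation potential as the unknown. For small $\alpha\in\R$ and $z=(Y,\mu)\in\cY\times\R$, let $D(\alpha,Y)$ minimize $\mathcal E^{\rm HF}_\alpha(D)+\Tr(YD)$ on $\cD$, and put
\[
\Delta(\alpha,z):=\sum_x\Pi_x\big[P^x(\alpha,D(\alpha,Y),\mu)-D(\alpha,Y)\big]\Pi_x .
\]

\begin{proposition}[Reduced equation]\label{prop:reduced}
Assume (A1)--(A2).
\begin{enumerate}
\item The map $\Delta$ is well defined and analytic near the origin, also as a function of $h$, and
\begin{equation}\label{eq:Delta}
\Delta(\alpha,z)=\cR z+\alpha^2\Gamma(V)+O\big(|z|^2+|\alpha||z|+|\alpha|^3\big).
\end{equation}
\item We have $\Tr\cR(0,1)>0$. Assumption (A4) holds if and only if $\cR$ is bijective, and it implies (A3).
\item Assume (A3). For small $\alpha$, the DMET solutions with $P$ near $P_0$ are given by $D=D(\alpha,Y)$ and $P=\Bd D$, where $(Y,\mu)$ is a small zero of $\Delta(\alpha,\cdot)$. They satisfy $\|P-\Bd D^{\rm HF}_\alpha\|\ge c\|Y\|$ for a constant $c>0$.
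\end{enumerate}
\end{proposition}

Under (A4), the implicit function theorem gives a unique small zero, analytic in $\alpha$:
\begin{equation}\label{eq:z}
z(\alpha)=-\alpha^2\cR^{-1}\Gamma(V)+O(\alpha^3).
\end{equation}
This recovers the regularity theorem of \cite{CFKLL}, including when $L_x=N$. The converse rests on the fact that $\Gamma(V)$ cannot avoid the cokernel of $\cR$.

\begin{lemma}[No cancellation between impurities]\label{lem:signs}
Assume (A1)--(A3) and $\max_xL_x\ge2$. If $Z\in\cB\setminus\{0\}$ is orthogonal to $\cR(\cY\times\{0\})$, then the quadratic form $V\mapsto\langle Z,\Gamma(V)\rangle$ takes both signs.
\end{lemma}

\section{Generic potentials and rigid systems}\label{sec:rigid}

In this section $h=t+\diag(v)$, where $t$ has a connected graph and, without loss of generality, zero diagonal. We do not assume \eqref{eq:sizes} or (A2), and we allow empty fragments.

\begin{lemma}[Generic spectral properties]\label{lem:spectral}\leavevmode
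\begin{enumerate}
\item The potentials for which $h$ has a multiple eigenvalue form a closed semialgebraic set of codimension at least two. Consequently $\mathcal G:=\{v:\varepsilon_N<\varepsilon_{N+1}\}$ is connected. A polynomial in the entries of $(h,D_0)$ which is nonzero for one $v\in\mathcal G$ is nonzero for generic $v$.
\item For generic $v$, no eigenvector of $h$ has a zero entry.
\item For generic $v$ and all $x$,
\[
\dim(X_x\cap\cH^-)=(L_x-\Nv)_+,\qquad\dim(X_x\cap\cH^+)=(L_x-N)_+ .
\]
\end{enumerate}
\end{lemma}

Generic simplicity of eigenvalues and non-vanishing of eigenvectors are known; see for instance \cite{LG,MDP}. We give a proof because we need the codimension. By the lemma, it will suffice to find one potential satisfying (A4). We shall construct potentials with a stronger property, which makes sense without (A2). Set $\Sigma_x:=s(\Sym(X_x))\subset\cT$.

\begin{definition}[Rigidity]
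Assume (A1). A family $(C_x)$ of symmetric operators on $\cT$ is \emph{admissible} if
\[
0\le C_x\le A^{-1}\qquad\text{and}\qquad C_xAQ=Q\quad\text{for all }Q\in\Sigma_x .
\]
We call $h$ \emph{rigid} if, for every admissible family, the only $(Q_x)\in\prod_x\Sigma_x$ and $\mu\in\R$ satisfying
\begin{equation}\label{eq:rigid}
C_x\Big(\sum_{x'}Q_{x'}+\mu p_x\Big)\perp\Sigma_x\qquad\text{for all }x
\end{equation}
are the trivial ones: $\mu=0$ and $(Q_x)\in\R\,(p_x)$.
\end{definition}

Under (A2), the family $(G_x)$ is admissible, since $A^{1/2}G_xA^{1/2}$ is the orthogonal projector on $A^{1/2}\Ran\iota_x$. If $\cR(Y,\mu)=0$, then $Q_x=s(Y_x)$ solves \eqref{eq:rigid}. Rigidity gives $\mu=0$ and $Y\in\R I$, so $Y=0$. Therefore
\begin{equation}\label{eq:rigidA4}
\text{rigidity and (A2) imply (A3) and (A4).}
\end{equation}

Now fix a site $j\in\mathcal I_y$, and let $N\le L-2$. Primes refer to the system obtained by deleting $j$ and keeping $N$ particles, so that $\Nv'=\Nv-1$. Its vectors and matrices are extended by zero. Call a fragment $x\neq y$ \emph{large} if $L_x>\Nv'$. We assume:
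\begin{description}
\item[(H)] The graph of $t'$ is connected and there is at most one large fragment. If $x$ is large, some site lies outside $\mathcal I_x\cup\mathcal I_y$.
\end{description}
We take $v=(v',v_j)$ with $v_j=1/\epsilon$, and let $\epsilon\downarrow0$.

\begin{lemma}[Limits of the spaces $\Sigma_x$]\label{lem:limits}
Assume (H). For generic $v'$, there are subspaces $F_x\subset\Ran D_0'$ whose sum is direct and, for small $\epsilon>0$, linear isomorphisms
\[
\Phi_x:\Sigma_x'\oplus(\R e_j\otimes F_x)\to\Sigma_x\qquad\text{with}\quad\Phi_x={\rm id}+O(\epsilon).
\]
\end{lemma}

\begin{proposition}[Adding a site]\label{prop:add}
Assume (H). For generic $v'$, if $h'$ is rigid, then $h$ is rigid for all sufficiently large $v_j$.
\end{proposition}

Rigidity is invariant under $(h,N,Q)\mapsto(-h,\Nv,Q^T)$. The proposition therefore has a mirror version, in which $v_j\to-\infty$, the smaller system has $N'=N-1$ particles, and ``large'' means $L_x>N'$.

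\section{Proofs}\label{sec:proofs}

We freely use finite-dimensional analytic perturbation theory \cite{Kato} and the dimension theory of semialgebraic sets \cite{BCR}.

\subsection{Proof of Lemma~\ref{lem:mp2}}

The exact and Hartree--Fock ground-state energies are analytic in $(\alpha,h,V)$ for small $\alpha$, and agree to first order in $\alpha$. At second order, both contain the contribution of single excitations, and only the exact energy contains that of double excitations. Their difference is thus $\alpha^2E_2+O(\alpha^3)$, with
\[
E_2=-\frac14\sum_{a,b,i,j}\tau_{abij}\,w(\phi_a,\phi_b;\phi_i,\phi_j).
\]
Each density matrix is the gradient of the corresponding energy with respect to $h$, so $\gamma=\nabla_hE_2$.

To first order in $r$, the matrix $h+rZ$ is the conjugate of $h+r(Z-s(Z)-s(Z)^T)$ by the rotation $\exp(r(K^T-K))$. The perturbation inside commutes with $D_0$. It changes only the operator of energy denominators, and gives the first line of \eqref{eq:gamma}. The rotation sends $\phi_i$ to $\phi_i-rK\phi_i$ and $\phi_a$ to $\phi_a+rK^T\phi_a$, and gives the second line.

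For $V=V[B,B']$, viewing $B$ and $B'$ as bilinear forms,
\[
w(f,g;f',g')=B(f,f')B'(g,g')+B'(f,f')B(g,g')-(f'\leftrightarrow g').
\]
Take $B'=u'o'^T+o'u'^T$. The choice $B=uo^T+ou^T$ gives $w^{+-}=(u\wedge u')\otimes(o\wedge o')$, which proves the second assertion. The choices $B=uu^T$ and $B=oo^T$ give $w^{+-}=0$. In each of these two cases, only one of the $w$-terms in \eqref{eq:gamma} survives. These terms are respectively
\begin{align*}
w(\phi_a,\phi_b;K\phi_i,\phi_j)&=(u_au'_b-u_bu'_a)\,(K^Tu)_i\,o'_j,\\
w(K^T\phi_a,\phi_b;\phi_i,\phi_j)&=(Ko)_a\,u'_b\,(o_io'_j-o_jo'_i),
\end{align*}
with components taken in the basis $(\phi_n)$. The third assertion follows.

\subsection{Proof of Proposition~\ref{prop:reduced}}

By (A1), $D_0$ is the unique minimizer of $\Tr(hD)$ on the compact manifold $\cD$, and it is non-degenerate. Hence $D(\alpha,Y)$ is unique and analytic, and
\begin{equation}\label{eq:dD}
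\partial_YD(0,0)Y=-A^{-1}s(Y)-(A^{-1}s(Y))^T.
\end{equation}
The space $W_{x,D}$ has an orthonormal basis depending analytically on $D$ near $D_0$. By \cite[Proposition 7]{CFKLL}, the impurity problem is the ground-state problem of a Hamiltonian on ${\rm Fock}(W_{x,D})$. Its one-body part is the compression of $h-\mu\Pi_x$ plus $\alpha$ times the mean field of the core. Its two-body part is the restriction of $\alpha V$.

Let $\alpha=0$ and $D=D(0,Y)$. The matrix $h+Y$ commutes with $D$, and is negative definite on $\Ran D$ and positive definite on $\Ker D$. Its compression to $W_{x,D}$ is therefore invertible, with negative spectral subspace $DX_x$. At the origin, the impurity ground state is thus simple and has $L_x$ particles. This persists nearby, so $\Delta$ is analytic.

The projector on $DX_x$ has the same $x$-block as $D$. The matrix $P^x(0,D,\mu)$ is the negative spectral projector of the compression of $(h+Y)-(Y+\mu\Pi_x)$. First-order perturbation theory then gives $\Delta(0,z)=\cR z+O(|z|^2)$.

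Now let $z=0$, so that $D=D^{\rm HF}_\alpha$. The product of the core with an $L_x$-particle Slater determinant of the impurity is an $N$-particle Slater determinant. Hence the projector on $DX_x$ is the Hartree--Fock minimizer of the impurity. The impurity coefficients are within $O(\alpha)$ of those defining $\gamma^x$, so Lemma~\ref{lem:mp2} gives $\Delta(\alpha,0)=\alpha^2\Gamma(V)+O(\alpha^3)$. This proves \eqref{eq:Delta}.

By (A2), $\Tr\cR(0,1)=2\sum_x\langle p_x,G_xp_x\rangle>0$. Perturbation theory in the fixed spaces $W_{x,D_0}$ gives $RY=-\cR(Y,\mu)$, where $\mu$ is the unique number making the right-hand side traceless. Thus $R$ is injective if and only if $\cR$ is. In that case $s$ is injective on $\cY$, by \eqref{eq:R}. This proves the second assertion.

Assume (A3). By \eqref{eq:dD}, the differential at $0$ of $Y\mapsto\Bd D(0,Y)$ is negative definite on $\cY$. So $Y\mapsto\Bd D(\alpha,Y)$ is a diffeomorphism onto a neighborhood of $P_0$ in $P_0+\cY$, with bounds uniform in small $\alpha$. This gives the stated inequality. As $\Tr(YD)$ depends only on $\Bd D$, we have $F^{\rm LL}_\alpha(\Bd D(\alpha,Y))=D(\alpha,Y)$.

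Finally, the impurity energies are concave in $\mu$, so the total fragment charge is nondecreasing in $\mu$. At $(\alpha,D,\mu)=(0,D_0,0)$ it equals $N$ and has positive derivative. For $(\alpha,D)$ near $(0,D_0)$, exactly one $\mu$ therefore gives charge $N$, and this $\mu$ is small. The third assertion follows.

\subsection{Proof of Lemma~\ref{lem:signs}}

\paragraph{Step 1: choice of a fragment.}
Suppose that $Z$ is supported on one-site fragments. Then $\sum_xG_xs(Z_x)=s(Z')$ with $Z'=\sum_xg_xZ_x$. Taking $Y=Z'$ and $\mu=0$ in \eqref{eq:R} gives $s(Z')=0$, so $Z'$ is scalar by (A3). It vanishes on a fragment of size at least two, hence $Z=0$, a contradiction.

We may thus fix $x$ with $Z_x\ne0$, with $L_x$ maximal for this property, and $L_x\ge2$. Put $K^y:=G_ys(Z_y)\in\cH_y^+\otimes\cH_y^-$. Then $K^x\neq0$.

If $y\ne x$ and $Z_y\ne0$, then $W_{x,D_0}\not\subset W_{y,D_0}$. Otherwise, by maximality of $L_x$, both spaces would equal $X_x\oplus X_y$, which is excluded by Remark~\ref{rem:range}. A vector of $\cH^\pm$ is orthogonal to $\cH_y^\pm$ exactly when $\Pi_y$ annihilates it. Hence
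\begin{equation}\label{eq:separate}
\text{some vector of $\cH^+$ or of $\cH^-$ is annihilated by $\Pi_y$ but not by $\Pi_x$.}
\end{equation}

\paragraph{Step 2: an algebra.}
Assume that the quadratic form does not take both signs. Whenever it is affine along a line, it is then constant along that line. By Lemma~\ref{lem:mp2}(3), applied in each impurity,
\begin{equation}\label{eq:slopes}
\sum_y\tau^y(u,u';(K^y)^Tu,o')=0,\qquad\sum_y\tau^y(K^yo,u';o,o')=0
\end{equation}
for all $V$, all $u,u'\in\cH^+$ and all $o,o'\in\cH^-$.

Let $\mathfrak A$ be the algebra of block-diagonal matrices $M$, not necessarily symmetric, with $M\cH^-\subset\cH^-$. On $(\cH^+)^2\times(\cH^-)^2$, the form $\tau^y$ depends on its arguments only through their images under $\Pi_y$. Moreover $\Pi_y\cH^\pm=X_y$ by (A2). Given $V$ and either $u_1,u_2\in\cH^+$ or $o_1,o_2\in\cH^-$, we can therefore define blocks $M_y$ by one of the formulas
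\begin{align}
\langle u',M_yo'\rangle&=\tau^y(u_1,u';(K^y)^Tu_2,o')+\tau^y(u_2,u';(K^y)^Tu_1,o'),\label{eq:fam1}\\
\langle u',M_yo'\rangle&=\tau^y(K^yo_1,u';o_2,o')+\tau^y(K^yo_2,u';o_1,o').\label{eq:fam2}
\end{align}
By polarization of \eqref{eq:slopes}, $M=\sum_yM_y$ belongs to $\mathfrak A$ in both cases.

By Lemma~\ref{lem:mp2}(2), $\tau^x$ can be any element of $\bigwedge^2\cH_x^+\otimes\bigwedge^2\cH_x^-$. Consequently:
\begin{description}
\item[$(*)$] If $f=\Pi_xu$ and $g=\Pi_xo$ are nonzero, then as $V$ varies, the block representing $\tau^x(u,\cdot\,;o,\cdot)$ ranges over $(X_x\cap f^\perp)\otimes(X_x\cap g^\perp)$.
\end{description}

\paragraph{Step 3: isolating the fragment.}
We claim that for every $y\ne x$ and $\xi\in X_x\setminus\{0\}$, some element of $\mathfrak A$ has zero $y$-block and does not annihilate $\xi$.

Choose $o\in\cH^-$ with $K^xo\neq0$ and $\Pi_xo\notin\R\xi$. Let $M(V)$ be given by \eqref{eq:fam2} with $o_1=o_2=o$. By $(*)$, the vector $M(V)\xi$ ranges over a hyperplane of $X_x$. If $Z_y=0$, then $M(V)_y=0$ and we are done. Otherwise \eqref{eq:separate} applies. Say that $u_1\in\cH^+$ satisfies $\Pi_yu_1=0\ne\Pi_xu_1$. The other case is treated in the same way, with \eqref{eq:fam2} in place of \eqref{eq:fam1} below.

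Suppose that $L_x=2$. Then $\tau^x$ ranges over a line, so $M(V)\xi\ne0$ whenever $\tau^x\ne0$. Choose $V$ so that $w^{+-}$ is a tensor product of two decomposable bivectors, with $u_1$ as one of the four vectors and the other three generic. Then $\tau^y=0\ne\tau^x$, and $M(V)$ has the required properties.

Suppose that $L_x\ge3$. If $(K^x)^Tu_1\ne0$, take $u_2=u_1$. Otherwise take any $u_2$ with $(K^x)^Tu_2\ne0$. The matrix $M'$ given by \eqref{eq:fam1} has $M'_y=0$, and $M'_x$ represents a nonzero multiple of $\tau^x(u_1,\cdot\,;(K^x)^Tu_2,\cdot)$. By $(*)$, we can choose the interaction defining $M'$ so that the kernel of $M'_x$ in $X_x$ is a line. Since $M(V)\xi$ ranges over a space of dimension at least two, $M'M(V)\xi\ne0$ for some $V$. The claim is proved.

Apply the claim successively to all $y\neq x$, each time to the image of the previous vector. The product is a nonzero $M\in\mathfrak A$ supported on $X_x$. But then $MX_x=M\cH^-\subset\cH^-\cap X_x=\{0\}$ by (A2), a contradiction.

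\subsection{Proof of Lemma~\ref{lem:spectral}}

Consider the pairs $(v,[\phi])\in\R^L\times\mathbb P(\R^L)$ with $h\phi=0$, sorted by the support $S$ of $\phi$. The vector $\phi$ determines $v|_S$. If $S$ is a proper subset, the equations at the sites outside $S$ impose a nontrivial linear condition on $\phi$, because the graph is connected. These pairs form a set of dimension at most $(|S|-2)+(L-|S|)=L-2$. Allowing an arbitrary eigenvalue adds one dimension, and the second assertion follows.

If $\phi$ has full support, the matrix $(\phi_kh_{kl}\phi_l)$ has zero row sums. By Kirchhoff's matrix-tree theorem, $\dim\Ker h\ge2$ implies
\[
\sum_{T\text{ spanning tree}}\ \prod_{kl\in T}t_{kl}\phi_k\phi_l=0.
\]
This polynomial in $\phi$ is not zero. Indeed, for $\phi_k=r^{2^k}$ the edges have distinct exponents $2^k+2^l$, so exactly one spanning tree has maximal total exponent. Hence the set of all pairs with $\dim\Ker h\ge2$ has dimension at most $L-2$. Its fibers over $v$ have dimension at least one, so the corresponding potentials form a set of dimension at most $L-3$. Allowing an arbitrary eigenvalue gives codimension at least two.

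Removing a closed semialgebraic set of codimension at least two does not disconnect $\R^L$. On $\mathcal G$, the map $v\mapsto D_0$ is analytic and semialgebraic. If a polynomial in $(h,D_0)$ does not vanish identically there, its zero set is semialgebraic with empty interior, and so lies in a proper algebraic set. This proves the first assertion.

Let $|S|=N$, and let $v\to-\infty$ on $S$ and $v\to+\infty$ elsewhere. Then $D_0$ tends to the coordinate projector $1_S$. So, generically, all principal minors of $D_0$ of size $N$, and of $1-D_0$ of size $\Nv$, are nonzero. The ranks of $D_0$ and $1-D_0$ on $X_x$ are then $\min(L_x,N)$ and $\min(L_x,\Nv)$, which is the third assertion.

\subsection{Proof of Lemma~\ref{lem:limits}}

For generic $v'$, Lemma~\ref{lem:spectral}(3) holds for $h'$, and also for $h$ when $\epsilon$ is small. Indeed, a nonzero polynomial in $(v',v_j)$ is a nonzero polynomial in $v_j$ for generic $v'$. We write $D$ and $D'$ for the two ground-state projectors, and $t_j:=te_j$.

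\paragraph{Step 1: analyticity.}
The matrix $\epsilon h$ is affine in $\epsilon$ and equals $e_je_j^T$ at $\epsilon=0$. So the top eigenvalue of $h$ is $\lambda=\epsilon^{-1}+O(1)$, and its normalized eigenvector $\psi=e_j+O(\epsilon)$ is analytic. It is proportional to
\begin{equation}\label{eq:psi}
e_j+\sum_{m\ge0}\lambda^{-m-1}(h')^mt_j .
\end{equation}
The matrix $(1-\psi\psi^T)h(1-\psi\psi^T)$ is analytic at $\epsilon=0$, with value $h'$. Hence $D=D'+O(\epsilon)$ is analytic too.

The range of an analytic matrix function of one variable has, for small $\epsilon\neq0$, an analytic basis that stays independent at $\epsilon=0$ (use the Smith normal form). Thus $\Sigma_x$ has a limit $\Sigma_x^0$ of the same dimension, and there is an isomorphism ${\rm id}+O(\epsilon)$ from $\Sigma_x^0$ to $\Sigma_x$. Clearly $\Sigma_x'\subset\Sigma_x^0$.

\paragraph{Step 2: identification of the limits.}
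The kernel of $s$ on $\Sym(X_x)$ is $\Sym(X_x\cap\cH^-)\oplus\Sym(X_x\cap\cH^+)$. Lemma~\ref{lem:spectral}(3) therefore gives
\[
\dim\Sigma_x-\dim\Sigma_x'=\begin{cases}(L_x-\Nv')_+&\text{if }x\ne y,\\ \min(L_y,N)&\text{if }x=y.\end{cases}
\]
These are the dimensions of the spaces
\[
F_x:=X_x\cap\Ran D'\quad(x\ne y),\qquad F_y:=\lim_{\epsilon\to0}DX_y .
\]
It is thus enough to show that $\R e_j\otimes F_x\subset\Sigma_x^0$.

For $x\ne y$, we have $F_x=\{0\}$ unless $x$ is large. If $x$ is large, $1-D$ maps $X_x$ onto $\cH^+$. The space $E:=\{f\in X_x:(1-D)f\in\R\psi\}$ then has dimension $L_x-\Nv'$ and is not orthogonal to $\psi$. For $Y\in\Sym(E)$ we have $s(Y)=\psi(DY\psi)^T$, so $\R\psi\otimes DE\subset\Sigma_x$. For unit $f\in E$, we have $(1-D)f=\langle\psi,f\rangle\psi=O(\epsilon)$. Hence $E$ and $DE$ converge to $F_x$, and the inclusion follows.

For $x=y$ and $g\in X_y'$, we have $s(e_jg^T+ge_j^T)\to e_j(D'g)^T$. If $L_y>N$, then $D'X_y'=\Ran D'$ and we are done. Otherwise $D'$ is injective on $X_y'$ and $D$ is injective on $X_y$. Choose $f\in e_j+X_y'$ with $Df\perp DX_y'$. Then $f=e_j+O(\epsilon)$ and $Df\ne0$. Along a subsequence, $s(ff^T)/\|Df\|\to e_j\eta^T$, where $\eta\in F_y$ is a unit vector orthogonal to $D'X_y'$. This supplies the missing direction.

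\paragraph{Step 3: the sum is direct.}
By (H), we only have to prove that $F_y\cap X_x=\{0\}$ when $x$ is large. Fix a site $q\notin\mathcal I_x\cup\mathcal I_y$. Counting sites gives $L_y\le L-1-L_x<N$.

Let $m$ be the least integer for which the polynomial map
\[
b(v'):=(1-\Pi_y)(h')^mt_j
\]
is not identically zero. It exists by \eqref{eq:psi} and Lemma~\ref{lem:spectral}(2). Since $(h')^lt_j\in X_y'$ for all $l<m$, the vector $b$ depends only on the restriction of $v'$ to $\mathcal I_y'$. From $D\psi=0$ we get $D(1-\Pi_y)\psi\in DX_y$. Multiplying by $\lambda^{m+1}$ and letting $\epsilon\to0$ gives $D'b\in F_y$.

Let $E_y$ be the matrix with columns $e_l$, $l\in\mathcal I_y'$, and set
\[
\delta(v'):=\det\big[(E_y\,|\,e_q)^TD'(E_y\,|\,b)\big].
\]
If $\delta(v')\neq0$, then $F_y=D'(X_y'+\R b)$ by dimension, and no nonzero vector of $F_y$ is orthogonal to $X_y'+\R e_q$. As $X_x$ is orthogonal to that space, $F_y\cap X_x=\{0\}$. By Lemma~\ref{lem:spectral}(1), it remains to find one gapped $v'$ with $\delta(v')\neq0$.

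Let the potential on $\mathcal I_y'$ tend to $-\infty$ along a sequence for which $b\ne0$ and $b/\|b\|$ converges to some $\hat b$. Pick a site $k$ with $\hat b_k\ne0$, taking $k=q$ if possible. Choose a set $S\supset\mathcal I_y'$ of $N-1$ sites of the smaller system, avoiding $k$ and $q$. Send the potential to $-\infty$ on $S$ and to $+\infty$ outside $S\cup\{k,q\}$, and set $v_q=0$.

If $k=q$, then $D'\to1_{S\cup\{q\}}$ and $\delta/\|b\|\to\hat b_q\ne0$.

If $k\neq q$, then $\hat b_q=0$. Let $v_k$ run through $[-\rho,\rho]$, with $\rho$ fixed and large compared with $\|t\|$. Far enough along the sequence, $D'_{kk}$ is larger than $\frac34$ at one end of this segment and smaller than $\frac14$ at the other. The gapless potentials have codimension at least two, so an arbitrarily small translation of the segment avoids them. The translated segment contains a point where $D'_{kk}=\frac12$. We let the translations tend to zero fast enough to keep the limit $\hat b$. Any limit $D_*$ of the resulting projectors has rank $N$ and satisfies
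\[
1_S\le D_*\le1_{S\cup\{k,q\}},\qquad[D_*]_{kk}=\tfrac12 .
\]
Hence $[D_*]_{qk}=\pm\frac12$, and $\delta/\|b\|\to\pm\hat b_k/2\ne0$ along a subsequence.

\subsection{Proof of Proposition~\ref{prop:add}}

Fix $v'$ as in Lemma~\ref{lem:limits}, with $h'$ rigid. Split $Q\in\cT$ into $Q^\sharp:=\psi\psi^TQ$ and $Q^\flat:=Q-Q^\sharp$. The operator $A$ preserves this orthogonal decomposition. It equals $\epsilon^{-1}+O(1)$ on the $\sharp$-part, and it is uniformly bounded above and below on the $\flat$-part. Extending all operators by zero to $\R^{L\times L}$, we have $A^{-1}\to(A')^{-1}$. By the Cauchy--Schwarz inequality, any admissible family satisfies
\begin{equation}\label{eq:CS}
|\langle Q,C_x\widetilde Q\rangle|\le c\,|Q|_\epsilon|\widetilde Q|_\epsilon,\qquad|Q|_\epsilon:=\|Q^\flat\|+\epsilon^{1/2}\|Q^\sharp\|,
\end{equation}
with $c$ independent of $\epsilon$. Since $\psi=e_j+O(\epsilon)$, for bounded $a\in\Sigma_x'$ and $\eta\in F_x$ we have
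\begin{equation}\label{eq:parts}
(\Phi_xa)^\sharp=O(\epsilon),\qquad\big(\Phi_x(e_j\eta^T)\big)^\flat=O(\epsilon).
\end{equation}

Suppose that along a sequence $\epsilon\downarrow0$ there are admissible families $(C_x)$ and nontrivial solutions of \eqref{eq:rigid}. Write them as
\[
Q_x=\Phi_x\big(a_x+\epsilon^{-1/2}e_j\xi_x^T\big),\qquad a_x\in\Sigma_x',\quad\xi_x\in F_x .
\]
We have $p_x\to p_x'$, and $(p_x')\ne0$ because $h'$ is rigid. After subtracting a trivial solution and rescaling, we may assume that
\begin{equation}\label{eq:norm}
\sum_x\langle a_x,p_x'\rangle=0,\qquad\mu^2+\sum_x\big(\|a_x\|^2+\|\xi_x\|^2\big)=1.
\end{equation}
Along a subsequence, $a_x,\xi_x,\mu,C_x$ converge to limits $\bar a_x,\bar\xi_x,\bar\mu,C_x'$.

The family $(C_x')$ is admissible for $h'$. Indeed, $0\le C_x'\le(A')^{-1}$ is clear. For $a\in\Sigma_x'$, we have $(A\Phi_xa)^\flat\to A'a$, while $(A\Phi_xa)^\sharp$ is bounded by \eqref{eq:parts}. By \eqref{eq:CS}, the identity $C_xA\Phi_xa=\Phi_xa$ passes to the limit and gives $C_x'A'a=a$.

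Put $r_x:=\sum_{x'}Q_{x'}+\mu p_x$ and $\bar\xi:=\sum_x\bar\xi_x$. By \eqref{eq:parts},
\[
r_x^\flat\to\sum_{x'}\bar a_{x'}+\bar\mu p_x',\qquad\epsilon^{1/2}r_x^\sharp\to e_j\bar\xi^{\,T}.
\]
In particular $|r_x|_\epsilon$ is bounded. Let $\eta\in F_x$ and $B:=\Phi_x(e_j\eta^T)\in\Sigma_x$. By \eqref{eq:parts}, $AB=\epsilon^{-1}B+O(1)$. Using \eqref{eq:rigid}, \eqref{eq:CS} and $C_xAB=B$, we find
\[
0=\epsilon^{-1}\langle B,C_xr_x\rangle=\langle B,r_x\rangle+O(1).
\]
Multiplying by $\epsilon^{1/2}$ gives $\langle\eta,\bar\xi\rangle=0$ in the limit. So $\bar\xi$ is orthogonal to every $F_x$ and lies in their sum, hence $\bar\xi=0$. The sum being direct, every $\bar\xi_x$ vanishes.

It follows that $|r_x^\sharp|_\epsilon\to0$. Testing \eqref{eq:rigid} against $\Phi_xa$, $a\in\Sigma_x'$, now shows that $((\bar a_x),\bar\mu)$ solves \eqref{eq:rigid} for $h'$ and $(C_x')$. By rigidity, $\bar\mu=0$ and $(\bar a_x)\in\R(p_x')$. This contradicts \eqref{eq:norm}.

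\subsection{Proof of Theorem~\ref{thm:generic}}

\paragraph{Ordering the sites.}
Color each site by its fragment and contract the monochromatic connected components. The result is a connected, properly colored graph with at least three colors. Some vertex has two neighbors of different colors, since otherwise two colors would alternate along every path. Thus a connected subset $S$ of one fragment is adjacent to sites $k$ and $l$ belonging to two other, distinct, fragments.

List first $k$, then the sites of $S$, then $l$, then the remaining sites. Do this in such a way that the set $\Lambda_n$ of the first $n$ sites is always connected. Choose particle numbers $N_n$, $2\le n\le L$, with $N_L=N$, $N_{n+1}-N_n\in\{0,1\}$ and
\[
\min(N_n,n-N_n)=\min(\lfloor n/2\rfloor,N,\Nv).
\]
This is achieved by adding particles and holes alternately for as long as both are available.

Each step from $\Lambda_n$ to $\Lambda_{n+1}$ satisfies (H) or its mirror version. By \eqref{eq:sizes}, a large fragment contains more than half of $\Lambda_n$, so there is at most one. While sites of $S$ are being added, the only other nonempty fragment is $\{k\}$, which is not large. From the addition of $l$ onwards, $\Lambda_{n+1}$ meets at least three fragments.

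\paragraph{Induction.}
We claim that for each $n$, the rigid potentials for $(\Lambda_n,N_n)$ are not contained in any proper algebraic set.

For $n=2$, the space $\cT$ is a line, the two nonempty fragments have $p_x=-p_y\neq0$, and $C_x=C_y=A^{-1}$. The equations \eqref{eq:rigid} read $Q_x+Q_y\pm\mu p_x=0$, so every potential is rigid.

Assume the claim for $n$, and let a polynomial vanish on the rigid potentials of $\Lambda_{n+1}$. By Proposition~\ref{prop:add}, it vanishes on a half-line above each generic rigid $v'$. Its coefficients with respect to $v_j$ thus vanish at all such $v'$, and are zero by the induction hypothesis. This proves the claim.

\paragraph{Conclusion.}
By Lemma~\ref{lem:spectral} and \eqref{eq:sizes}, (A1) and (A2) are generic. So some rigid potential satisfies them, and there $\cR$ is bijective by \eqref{eq:rigidA4}. In view of \eqref{eq:G} and \eqref{eq:R}, the product of $\det\cR$, computed in fixed bases, with a suitable power of $\prod_x\det(\iota_x^*A\iota_x)$ is a polynomial in $(h,D_0)$. By Lemma~\ref{lem:spectral}(1), it is generically nonzero. Proposition~\ref{prop:reduced} gives (A3) and (A4), and regularity follows from \eqref{eq:z}.

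\subsection{Proof of Theorem~\ref{thm:necessary}}

When all fragments have one site, (A1)--(A3) imply (A4) \cite[Remark 3]{CFKLL}. Hence $\max_xL_x\ge2$. Choose $Z\ne0$ orthogonal to $\Ran\cR$. By Lemma~\ref{lem:signs}, $\langle Z,\Gamma(V)\rangle\ne0$ for generic $V$. Fix such a $V$.

The bound is trivial for solutions with $P$ outside a fixed neighborhood of $P_0$. The others come from small zeros $z=(Y,\mu)$ of $\Delta(\alpha,\cdot)$. Pairing \eqref{eq:Delta} with $Z$ gives
\[
\alpha^2\le C\big(|z|^2+|\alpha||z|+|\alpha|^3\big),
\]
so $|\alpha|\le C'|z|$. The trace of \eqref{eq:Delta} then gives $|\mu|\le C''(\|Y\|+|z|^2)$. Hence $|z|$, and therefore $|\alpha|$, is bounded by a constant times $\|Y\|$. We conclude by Proposition~\ref{prop:reduced}(3), since $P^{\rm exact}_\alpha=\Bd D^{\rm HF}_\alpha+O(\alpha^2)$ and $\Bd$ is an orthogonal projector.

\subsection{Proof of Theorem~\ref{thm:none}}

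We use the model \eqref{eq:model}, and denote by $\Delta_\sigma$ the reduced map of $h_\sigma$. The symbol $O_n$ stands for terms of total order at least $n$ in the small variables.

\paragraph{Step 1: an approximate branch of solutions.}
Let $U_\theta$ be the rotation of the plane $\Span(f_1,f_2)$ with $U_\theta f_1=\cos\theta\,f_1+\sin\theta\,f_2$, extended by the identity. Put $D^\theta:=U_\theta D_0U_\theta^T$.

The $Y\in\cY$ with $Y_{33}=Y_{44}$ and $Y_{55}=Y_{66}$ form a space of dimension four. By (A3) and \eqref{eq:dD}, the map $Y\mapsto D(0,Y)$ is a local diffeomorphism from this space to the four-dimensional manifold of projectors in $\cD$ whose range contains $o_3$ and $o_4$. So $D^\theta$ is the ground-state projector of $h_\sigma+Y(\theta,\sigma)$, with $Y$ analytic and $Y(0,\sigma)=0$. We have
\[
z(\theta,\sigma):=(Y(\theta,\sigma),0)=\theta z_*+O_2,\qquad z_*\ne0 .
\]

Let us compute $\Delta_\sigma(0,z(\theta,\sigma))$. Its first block vanishes, because $W_{1,D^\theta}=\Span(e_1,e_2,f_1,f_2)$ is $h_\sigma$-invariant and $D^\theta$ has the same first block as $D_0$. Set $Q:=(1-D^\theta)h_\sigma D^\theta$. For $k\ge3$ and $n:=D^\theta_{kk}$, the compression of $h_\sigma$ to the plane $W_{k,D^\theta}$ has off-diagonal entry $Q_{kk}/\sqrt{n(1-n)}$. Two-level perturbation theory gives
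\begin{equation}\label{eq:onesite}
[\Delta_\sigma(0,z(\theta,\sigma))]_{kk}=-2(g_k+O_1)\,Q_{kk}.
\end{equation}
A direct expansion of $m_{ai}:=\langle U_\theta u_a,h_\sigma U_\theta o_i\rangle$ yields, up to $O_3$,
\begin{gather*}
25m_{11}=-25m_{22}=-25\theta-99\theta^2,\\
25m_{12}=40\theta+26\theta^2,\qquad25m_{21}=-160\theta+14\theta^2-5\sigma\theta .
\end{gather*}
With the upper sign for $k=3,4$ and the lower sign for $k=5,6$, we obtain
\begin{align}
20\,Q_{kk}&=-2(1\pm\sin2\theta)m_{11}-2(1\mp\sin2\theta)m_{22}\mp\cos2\theta\,(4m_{12}+m_{21})\nonumber\\
&=\pm\tfrac1{25}\big(82\theta^2+5\sigma\theta\big)+O_3 .\label{eq:Qkk}
\end{align}
In particular $\cR z_*=0$, and (A4) fails.

\paragraph{Step 2: the cokernel.}
Let $Z\perp\Ran\cR$ and $\zeta_k:=g_kZ_{kk}$. By \eqref{eq:R}, for all $Y\in\cB$ and $\mu\in\R$,
\[
\big\langle s(Z_1),G_1(s(Y)+\mu p_1)\big\rangle+\sum_{k=3}^6\zeta_k\,[s(Y)+\mu p_k]_{kk}=0 .
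\]
For $Y=e_3e_3^T-e_4e_4^T$, we have $s(Y)=\sqrt2\,(1-D_0)e_3o_3^T$, which $G_1$ annihilates. Taking $\mu=0$ gives $\zeta_3=\zeta_4$, and likewise $\zeta_5=\zeta_6$. The choice $(Y,\mu)=(-\Pi_1,1)$ gives $(\frac2{25}+\frac3{16})\sum_k\zeta_k=0$. If all the $\zeta_k$ vanish, the choice $(Y,\mu)=(Z_1,0)$ gives $Z=0$. Thus $\cR$ has corank one and $\Ker\cR=\R z_*$. We normalize $Z$ by $\zeta=(1,1,-1,-1)$.

\paragraph{Step 3: the scalar equation.}
Since $Z\perp\Ran\cR$ and $\Delta_\sigma(\alpha,0)=\alpha^2\Gamma(V)+O_3$, Taylor's formula gives
\[
\langle Z,\Delta_\sigma(\alpha,z)\rangle=q(z)+\sigma\ell(z)+\alpha\ell_V(z)+\alpha^2\langle Z,\Gamma(V)\rangle+O_3,
\]
with $q$ quadratic and $\ell,\ell_V$ linear. By \eqref{eq:onesite} and \eqref{eq:Qkk}, $q(z_*)=-\frac{164}{125}$ and $\ell(z_*)=-\frac2{25}$.

By Lemma~\ref{lem:signs}, we can choose $V$ with $\langle Z,\Gamma(V)\rangle<0$. Define $\beta$ by $\beta\ell(z_*)+\ell_V(z_*)=0$, and take $\sigma=\beta\alpha$. A small zero of $\Delta_{\beta\alpha}(\alpha,\cdot)$ satisfies $\cR z=O(|z|^2+\alpha^2)$. So $z=\theta z_*+O(\theta^2+\alpha^2)$ for some small $\theta$, and
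\[
0=q(z_*)\theta^2+\langle Z,\Gamma(V)\rangle\alpha^2+O\big(|\theta|^3+|\alpha|^3\big).
\]
Both coefficients are negative, so $\theta=\alpha=0$.

It remains to absorb the one-body term $\alpha B$, where $B:=\beta u_2u_2^T$, into the interaction. The operator associated with $V[B,I]$ is $\widehat B(\widehat N-1)$, where $\widehat B$ is the second quantization of $B$ and $\widehat N$ is the number operator. For small parameters, all states entering the definition of $\Delta$ have four particles, core included. Therefore $\Delta_{\beta\alpha}(\alpha,\cdot)$ is the reduced map of the pair $(h,V+\frac13V[B,I])$. Proposition~\ref{prop:reduced}(3) completes the proof.

\subsection{Proof of Theorem~\ref{thm:second}}

By \eqref{eq:z} and Lemma~\ref{lem:mp2}, the coefficient of $\alpha^2$ in $P^{\rm DMET}_\alpha-P^{\rm exact}_\alpha$ is quadratic in $V$. It suffices to find one $V$ for which its diagonal is nonzero. Assume that $m:=L_1$ is the largest fragment size. Conditions \eqref{eq:sizes} hold by Remark~\ref{rem:range}.

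\paragraph{Case 1: $m<\max(N,\Nv)$.}
We first find a nonzero $w^{+-}$ that no impurity sees. The construction is symmetric in $\cH^\pm$, so suppose that $N\le\Nv$. Choose nonzero $u\in\cH^+$ and $o\in\cH^-$ with $\Pi_1u=0$. The space $(u\wedge\cH^+)\otimes(o\wedge\cH^-)$ has dimension $(N-1)(\Nv-1)>0$. For $w^{+-}$ in this space $\tau^1=0$, and $\tau^x=0$ amounts to at most $(L_x-1)^2$ linear conditions. There are no conditions if $m=1$. If $m\ge2$, then
\[
\sum_{x\ge2}(L_x-1)^2\le(m-1)(L-m-2)<(m-1)(L-m-1)\le(N-1)(\Nv-1).
\]
So there is an interaction with $\tau\neq0$ and all $\tau^x=0$. For every $V$ with the same $w^{+-}$, formula \eqref{eq:gamma} gives $\Gamma(V)=0$, and therefore
\[
P^{\rm DMET}_\alpha-P^{\rm exact}_\alpha=-\alpha^2\Bd\gamma(V)+O(\alpha^3).
\]

Pick an eigenvector $\phi_a\in\cH^+$ and vectors $u'\in\cH^+$, $o',o''\in\cH^-$ with $\tau(\phi_a,u';o'',o')\ne0$. As $\phi_a$ has no zero entry, there is a diagonal matrix $Z$ with $Z\phi_a=(\varepsilon_a-h)o''$. The matrix $K=A^{-1}s(Z)$ satisfies $(\varepsilon_a-h)K^T\phi_a=D_0Z\phi_a$, so $K^T\phi_a=o''$. By Lemma~\ref{lem:mp2}(3), $\langle Z,\gamma\rangle$ is not constant on the interactions with this $w^{+-}$. It is thus nonzero for one of them.

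\paragraph{Case 2: $m=N=\Nv$.}
The first impurity space is all of $\cH$, so $P^1(\alpha,D,0)=D^{\rm exact}_\alpha$. At the DMET solution,
\[
\Tr\big(\Pi_1(P^{\rm DMET}_\alpha-P^{\rm exact}_\alpha)\big)=\big(2\langle p_1,A^{-1}p_1\rangle+O(\alpha)\big)\,\mu(\alpha),
\]
where $p_1\neq0$. Define $Z\in\cB$ by $\langle Z,\cR(Y,\mu)\rangle=\mu$ for all $(Y,\mu)$. By \eqref{eq:z}, $\mu(\alpha)=-\alpha^2\langle Z,\Gamma(V)\rangle+O(\alpha^3)$. Lemma~\ref{lem:signs} applies to $Z$, so this coefficient is nonzero for some $V$.

\subsection{Proof of Proposition~\ref{prop:two}}

For generic $v$, (A1) and (A2) hold, and $\Pi_1D_0\Pi_1$ is not a multiple of $\Pi_1$. The last point follows from Lemma~\ref{lem:spectral}(1), since $D_0$ can approach any coordinate projector of rank $N$. Both impurity spaces equal $\cH$. For small $\alpha$, the choice $\mu=0$ gives total charge $N$, so any solution has $P=P^{\rm exact}_\alpha$.

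Let $J:=\Pi_1-\Pi_2$. For symmetric $M$, the number $\varphi(M):=\Tr(J(M-M^2))$ depends only on $\Bd M$, and it vanishes on projectors. A solution can thus exist only if $\varphi(D^{\rm exact}_\alpha)=0$. By Lemma~\ref{lem:mp2},
\[
\varphi(D^{\rm exact}_\alpha)=\alpha^2\langle Z,\gamma(V)\rangle+O(\alpha^3),\qquad Z:=J-JD_0-D_0J .
\]
Let $(f_i)$ be an orthonormal eigenbasis of $\Pi_1D_0\Pi_1$ in $X_1$, with eigenvalues $n_i$ and $n_1\neq n_2$. Let $o_i$ and $u_i$ be the normalizations of $D_0f_i$ and $(1-D_0)f_i$. Both are eigenvectors of $Z$ with eigenvalue $1-2n_i$, and $s(Z)=0$. For $\tau=(u_1\wedge u_3)\otimes(o_2\wedge o_3)$, formula \eqref{eq:gamma} gives $\langle Z,\gamma(V)\rangle=2(n_2-n_1)\neq0$. This quadratic form is therefore nonzero for generic $V$.

\end{document}
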